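\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\x}{\mathbf x}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\itshape\ }{\par\medskip}

\begin{document}

\title{Syzygies of Frobenius powers and the absolute integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be an $\m$-primary ideal in a $d$-dimensional Cohen--Macaulay isolated singularity with finite residue field. We prove that the $d$-th syzygies of the rings $R/J^{[q]}$ form a finite set, with bounded Betti numbers, if and only if $R^+/JR^+$ has a finite free resolution over the absolute integral closure $R^+$. For $d\le 3$ the condition on Betti numbers is redundant, and finiteness is detected by the dimensions of the socles. This addresses a question of Kustin and Ulrich. When these conditions hold, we describe the socle degrees, the Hilbert--Kunz function, and the tight closure of $J$.
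\end{abstract}

\maketitle

Let $(R,\m)$ be a Noetherian local or graded ring of dimension $d$ and characteristic $p>0$, and let $J$ be an $\m$-primary ideal. For $q=p^e$, the Frobenius power $J^{[q]}$ is generated by the $q$-th powers of the elements of $J$. Kustin and Ulrich \cite{KU} wanted to know how the socle degrees of $R/J^{[q]}$ depend on $q$, with tight closure and Hilbert--Kunz functions in view. They came upon ideals of infinite projective dimension for which the tail of the minimal resolution of $R/J^{[q]}$ does not change with $q$, apart from a shift. Over two-dimensional hypersurface rings they found conditions on the socle degrees which force the graded Betti numbers to behave in this way. They also posed the following problem.

\begin{claim}{Question 0.1}
For which $R$ and $J$ do the modules $\syz_d(R/J^{[q]})$ fall into finitely many isomorphism classes (up to shift, in the graded case)?
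\end{claim}

If $J$ has finite projective dimension, then Frobenius carries the resolution of $R/J$ to that of $R/J^{[q]}$ \cite{PS}. Over a graded complete intersection, Kustin and Vraciu \cite{KV} showed that the socle degrees recognize this case. The other systematic results known to us concern dimension at most two. A one-dimensional family is discussed in the introduction of \cite{KU}. Diagonal plane curves are treated in \cite{BK} and \cite{KRV}, and general plane curves in \cite{MRR}. For normal graded rings of dimension two over a finite field, Brenner \cite{B1,B2} combined a pigeonhole argument with a theorem of Lange and Stuhler \cite{LS}. He deduced that tight closure equals plus closure, and that the Hilbert--Kunz function is quadratic up to an eventually periodic term.

In dimension two the rank of the second syzygy is automatically bounded. In higher dimension the rank of $\syz_d$ need not be bounded, and the general estimate for the dimension of the socle is only $O(q^{d-2})$ \cite{Li}. Moreover, the Frobenius pull-back of a maximal Cohen--Macaulay module need not be Cohen--Macaulay, even after taking its reflexive hull. So one tail is not simply the pull-back of the previous one.

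Our main result, Theorem 1.1, gives a criterion that is valid in every dimension. For a complete three-dimensional Cohen--Macaulay isolated singularity with finite residue field, it says that
\[
\begin{aligned}
\{\syz_3(R/J^{[q]})\}\text{ is finite}
&\iff \dim\soc(R/J^{[q]})\text{ is bounded}\\
&\iff R^+/JR^+\text{ has a finite free resolution over }R^+.
\end{aligned}
\]
For $d\ge4$ the same statement holds once we add to the first two conditions that the Betti numbers in positions $2,\dots,d-2$ are bounded. We do not treat ideals with finitely many tails and unbounded Betti numbers in that range, except in Remark 1.14 and Proposition 2.2.

The proof has two new ingredients. First, Frobenius induces an $\m$-adic contraction on truncated resolutions. The resolutions therefore converge, along an arithmetic progression of exponents, to a complex which is Frobenius periodic on the punctured spectrum. Second, bounds on Betti numbers descend from $R^+$ to $R$, although $R$ need not be a direct summand of its finite extensions.

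Section 1 contains the contraction argument. Section 2 draws the consequences that motivated \cite{KU}: each socle degree is a rational multiple of $q$ plus a periodic term, the Hilbert--Kunz multiplicity is rational, and $J^*=JR^+\cap R$. Section 3 contains the descent argument. Among the examples in Section 4 is one which shows that the theorem of Kustin and Vraciu does not extend to Gorenstein rings.

\medskip
We write $F$ for base change along Frobenius and $\ell$ for length. Free modules are finitely generated. The abbreviation MCM stands for maximal Cohen--Macaulay, and the zero module is allowed. The ring $R^+$ is the integral closure of the domain $R$ in an algebraic closure of its fraction field. The punctured spectrum of $R$ is $U$, and $U^+$ is its preimage in $\operatorname{Spec}R^+$. A module and its sheaf on $U$ have the same name. If $G$ is a complex, then $G_i$ is its term in position $i$, and $G_{\ge2}$ and $G_{<d}$ are obtained by discarding the terms outside the indicated positions. Canonical truncations are denoted by $\tau$, and $\Kos(\x)$ is the Koszul complex on $\x$.

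\section*{Section 1. The main result.}

Throughout this section $(R,\m,k)$ is a complete Cohen--Macaulay local domain of dimension $d\ge2$ and characteristic $p$, the field $k$ is finite, and $J$ is an $\m$-primary ideal. Let $\beta_i(q)$ be the $i$-th Betti number of $R/J^{[q]}$, and put
\[
w(q)=\beta_2(q)+\dots+\beta_{d-2}(q).
\]
Thus $w(q)=0$ if $d\le3$.

\begin{claim}{Theorem 1.1}
Consider the following conditions.
\begin{enumerate}
\item[(a)] The modules $\syz_d(R/J^{[q]})$ fall into finitely many isomorphism classes, and $w(q)$ is bounded.
\item[(b)] The sequence $\dim_k\soc(R/J^{[q]})+w(q)$ does not tend to infinity.
\item[(c)] The module $R^+/JR^+$ has a finite resolution by finitely generated free $R^+$-modules.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item[(A)] Condition {\rm(a)} implies {\rm(b)} and {\rm(c)}.
\item[(B)] If $R$ has an isolated singularity, then the three conditions are equivalent.
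\item[(C)] If {\rm(a)} holds, then the module $\syz_d(R/J^{[p^e]})$ and all of the numbers $\beta_i(p^e)$ are eventually periodic in $e$.
\end{enumerate}
\end{claim}

The implication from (c) to (b) is Proposition 3.1. Everything else is proved in this section.

Every system of parameters of $R$ is a regular sequence on $R^+$ \cite{HH1}. So if $W$ is an MCM module or a free $R^+$-module, then
\[
H^j_\m(W)=0\ \ (j\ne d),\qquad \Gamma(U,W)=W,\qquad H^j(U,W)=0\ \ (j\neq0,d-1).\tag{1.2}
\]
If $G$ is a bounded complex of such modules which is exact on $U$, then $G\simeq\RG_\m(G)$, and therefore
\[
H_i(G)\cong H_{i+d}\bigl(H^d_\m(G)\bigr).\tag{1.3}
\]
In particular, $G$ is acyclic if it lives in positions $0,\dots,d$. It is exact if it lives in $d$ consecutive positions.

\begin{claim}{Lemma 1.4}
Fix a system of parameters $\x$, and let $h_i(q)$ be the length of the Koszul homology $H_i(\x;R/J^{[q]})$. On any set of values of $q$, the following are equivalent:
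{\rm(1)} $\dim\soc(R/J^{[q]})+w(q)$ is bounded; {\rm(2)} each $h_i(q)$ is bounded; {\rm(3)} each $\beta_i(q)$ is bounded. If {\rm(a)} holds, then these conditions hold on the set of all $q$.
\end{claim}

\begin{proof}
Put $M=R/J^{[q]}$ and $\lambda=\ell(R/(\x))$. We have $H_i(\x;M)=\Tor_i(R/(\x),M)$ and $H_d(\x;M)=\Hom(R/(\x),M)$. Hence
\[
h_i\le\lambda\beta_i\qquad\text{and}\qquad\dim\soc M\le h_d\le\lambda\dim\soc M .
\]
The space $\Tor_i(M,k)$ is a summand of $H_i(\Kos(\x)\otimes M\otimes^{\mathbf L}k)$, so $\beta_i\le\sum_jh_j\dim\Tor_{i-j}(k,k)$. Thus (2) and (3) are equivalent, and they imply (1).

The numbers $\beta_0$ and $\beta_1$ are always bounded. So (1) bounds every $h_i$ except possibly $h_{d-1}$, and the equation $\sum(-1)^ih_i=0$ bounds that one as well. If (a) holds, then $\beta_d$ and the rank of $\syz_d$ are bounded. Counting ranks bounds $\beta_{d-1}$, and (2) follows.
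\end{proof}

The next two lemmas restore the depth that is lost under Frobenius pull-back. They are in the spirit of Cohen--Macaulay approximation \cite{AB}.

\begin{claim}{Lemma 1.5}
For every vector bundle $\cN$ on $U$ there is an exact sequence of vector bundles
\[
0\to\cN\to K^0\to K^1\to\dots\to K^{d-2}\to0\tag{1.6}
\]
in which $K^0$ is an MCM module and $K^1,\dots,K^{d-2}$ are free.
\end{claim}

\begin{proof}
By local duality, $H^j(U,\cN)$ is finitely generated for $j\le d-2$, and it has finite length for $1\le j\le d-2$. Resolve $\tau^{\le d-2}\RG(U,\cN)$ by free modules in degrees at most $d-2$. Replace the part in degrees at most $0$ by the cokernel $K^0$ of the map into degree $0$. The resulting complex $K$ gives an exact sequence (1.6) on $U$, and it follows that $K^0$ is locally free on $U$.

We have $\RG_\m\RG(U,\cN)=0$, and the only cohomology that was discarded is the $\m$-torsion module $H^{d-1}(U,\cN)$. So $\RG_\m(K)$ is concentrated in degree $d$. The complex $\RG_\m(K^{\ge1})$ lives in degrees at least $d+1$. Hence $H^j_\m(K^0)=0$ for $j<d$.
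\end{proof}

\begin{claim}{Lemma 1.7}
Work on $U$ or on $U^+$. Let {\rm(1.6)} be an exact sequence of vector bundles with $K^i$ free for $i\ge1$. Then {\rm(1.6)} remains exact under $\Hom(-,\cO)$.

Let $G$ be a complex in positions $0,\dots,d$ with $G_d=\cN$ and with the other terms free. Then the differential $\cN\to G_{d-1}$ extends, uniquely up to homotopy, to a chain map $\alpha$ with components $\alpha^i\colon K^i\to G_{d-1-i}$. The cone
\[
0\to K^0\to K^1\oplus G_{d-1}\to\dots\to K^{d-2}\oplus G_2\to G_1\to G_0\to0\tag{1.8}
\]
is quasi-isomorphic to $G$, and its part in positions at least $2$ is quasi-isomorphic to $G_{\ge2}$.
\end{claim}

When $d=2$, the complex (1.8) is $0\to K^0\to G_1\to G_0\to0$.

\begin{proof}
The dual of (1.6) is an exact sequence of bundles. The kernel of the map leaving $(K^i)^\vee$ has a resolution by the $d-2-i$ free bundles $(K^{i+1})^\vee,\dots,(K^{d-2})^\vee$. By (1.2), this kernel has no first cohomology. So the dual sequence is exact on global sections.

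The usual comparison argument now constructs the $\alpha^i$ one after another, and it constructs a homotopy between any two choices. The natural map from $G$ to (1.8) is injective. Its cokernel is the exact complex $K^0/\cN\to K^1\to\cdots$, which lies in positions at least $2$.
\end{proof}

A \emph{head} is a complex $G$ of $R$-modules in positions $0,\dots,d$ such that $G_0,\dots,G_{d-1}$ are free and $G_d$ is MCM and locally free on $U$. It is \emph{reduced} if $\partial G_i\subseteq\m G_{i-1}$ for all $i\ge3$.

If $G$ is not reduced, then some $\partial_i$ with $i\ge 3$ can be written as
\[
\begin{bmatrix}u&b\\c&D\end{bmatrix}\colon R\oplus G_i'\to R\oplus G_{i-1}',\qquad u\text{ a unit}.
\]
Splitting off the complex $R\xrightarrow{u}R$ replaces $\partial_i$ by $D-cu^{-1}b$, and it replaces the adjacent differentials by a projection and a restriction. We call this a \emph{cancellation}. Repeated cancellation produces the \emph{reduction} of $G$, which is unique up to isomorphism by the Krull--Schmidt theorem.

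For each indecomposable MCM module $E$ that is locally free on $U$, fix a sequence $K(E)$ as in Lemma 1.5 for the bundle $FE$. Take $K(R)=R$. Given a head $G$, decompose $G_d=\bigoplus E_j$ into indecomposable modules. Apply Lemma 1.7 to $FG$ and $\bigoplus K(E_j)$. By (1.2), the maps in (1.8) are maps of $R$-modules, so (1.8) is a head. Its reduction is called a \emph{successor} of $G$.

The number of generators of $J^{[q]}$ does not increase with $q$. The conditions in Theorem 1.1 are unchanged if $J$ is replaced by a Frobenius power; for (c), this is because Frobenius is an automorphism of $R^+$. So we assume that all $J^{[q]}$ have the same number of generators.

Let $G^{(e)}$ be the minimal resolution of $R/J^{[p^e]}$, cut off so that $G^{(e)}_d=\syz_d(R/J^{[p^e]})$. A successor of $G^{(e)}$ is exact on $U$, and hence acyclic by (1.3). It is reduced, and its first differential lists minimal generators of $J^{[p^{e+1}]}$. Therefore
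\[
\text{every successor of $G^{(e)}$ is isomorphic to $G^{(e+1)}$.}\tag{1.9}
\]

For heads $G$ and $G'$, write $G\equiv_NG'$ if their terms can be identified so that $\partial_i-\partial_i'\in\m^N\Hom(G_i,G_{i-1})$ for all $i$. This is an equivalence relation.

\begin{claim}{Lemma 1.10}
Given a finite list of indecomposable modules, there is a constant $c$ with the following property. Suppose that $G\equiv_NG'$ with $N>c$, and that the indecomposable summands of $G_d$ are on the list. Then for each successor $H$ of $G$ there is a successor $H'$ of $G'$ with $H\equiv_{pN-c}H'$. In particular, $H\equiv_{N+1}H'$.
\end{claim}

\begin{proof}
Put $K^{-1}=FE$. Let $c_0$ be an Artin--Rees constant for the images of all of the maps $\Hom(K^i,R)\to\Hom(K^{i-1},R)$, where $0\le i\le d-2$, $K=K(E)$, and $E$ is on the list. The same constant works for direct sums and for free targets of any rank. Put $c=(d-1)c_0$.

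Identify the terms of $G$ and $G'$, and use the same complex $K$ for both. The differentials $\partial$ and $\partial'$ of $FG$ and $FG'$ agree modulo $\m^{pN}$. Let $\alpha$ be the chain map used for $H$. We construct $\alpha'$ inductively, reading $\alpha^{-1}$ and $\alpha'^{-1}$ as the identity.

Suppose that $\alpha'^{\,i-1}$ agrees with $\alpha^{i-1}$ modulo $\m^t$, where $t\le pN$. By Lemma 1.7, both $\partial\alpha^{i-1}$ and $\partial'\alpha'^{\,i-1}$ extend to $K^i$. Their difference lies in $\m^t\Hom(K^{i-1},FG_{d-1-i})$, so it has an extension in $\m^{t-c_0}\Hom(K^i,FG_{d-1-i})$. Thus $\alpha'^{\,i}$ can be chosen to agree with $\alpha^i$ modulo $\m^{t-c_0}$.

The two cones (1.8) now have the same terms, and their differentials agree modulo $\m^{pN-c}$. A cancellation is available in one if and only if it is available in the other, and the formula $D-cu^{-1}b$ preserves the congruence.
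\end{proof}

For bundles, the next lemma is due to Lange and Stuhler.

\begin{claim}{Lemma 1.11}
Let $D$ be a bounded complex of vector bundles on $U$. Suppose that $F^fD\cong D$ in the derived category for some $f\ge1$. Then the pull-back $D^+$ of $D$ to $U^+$ is isomorphic to $\bigoplus_i\cO^{r_i}[i]$, where $r_i$ is the rank of the homology sheaf $\cH_i$ of $D$.
\end{claim}

\begin{proof}
Frobenius commutes with the lowest nonzero homology sheaf $\cH_i$, so $F^f\cH_i\cong\cH_i$. The Fitting ideals of $\cH_i$ then satisfy $I^{[p^f]}=I$. Each of their stalks is zero or the unit ideal, and hence $\cH_i$ is locally free. It follows that $\cH_i[i]$ splits off locally, and the argument can be repeated for $\tau_{>i}D$. So every $\cH_i$ is a vector bundle with an isomorphism $F^f\cH_i\cong\cH_i$.

Let $\varphi$ denote the corresponding $p^f$-linear maps. By \cite[Satz 1.4]{LS} and its proof, there is a finite \'etale cover of $U$ on which $\cH_i$ has a basis of sections fixed by $\varphi$. Every finite \'etale cover splits over $U^+$. So the pull-back $\cH_i^+$ has such a basis.

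The map $\varphi$ acts on the spectral sequence
\[
H^j(U^+,\cH_i^+)\ \Longrightarrow\ H^{j-i}(U^+,D^+).
\]
By (1.2), only $j=0$ and $j=d-1$ occur. A differential sends a fixed basis section to a vector whose entries lie in $H^{d-1}(U^+,\cO)=H^d_\m(R^+)$ and are fixed by the $f$-th power of Frobenius. Such an entry comes from a fixed class in $H^d_\m(S)$, for some finite extension $S$ of $R$. A local cohomology class whose Frobenius iterates lie in a finitely generated module vanishes in a further finite extension \cite[Lemma 2.2]{HL}. So these entries are zero.

Each basis section of $\cH_i^+$ therefore lifts to a morphism $\cO[i]\to D^+$. The sum of these morphisms is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Lemma 1.4 shows that (a) implies (b). Assume now that (a) holds, or that (b) holds and $R$ has an isolated singularity. We prove the periodicity asserted in (C), which implies (a), and then we prove (c). Together with Proposition 3.1, this gives the theorem.

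\smallskip
\emph{Part one: periodicity.}
There is an infinite set $\Sigma$ of exponents $e$ for which the terms of $G^{(e)}$ have only finitely many isomorphism types. Under (a), this follows from Lemma 1.4. Under (b), Lemma 1.4 bounds the ranks of the terms on an infinite set, and we use the fact that $R$ has only finitely many MCM modules of bounded rank.

Here is the reason for that fact. The ring $R$ is a complete Cohen--Macaulay isolated singularity with a perfect coefficient field. So it has a system of parameters $x_1,\dots,x_d$ with the following property \cite[Chapter 6]{Y}: for MCM modules $E$ and $E'$, each homomorphism between their reductions modulo $(x_1^2,\dots,x_d^2)$ agrees modulo $(x_1,\dots,x_d)$ with a homomorphism $E\to E'$. By Nakayama's lemma, $E$ is determined by its reduction, which is a module of bounded length over a finite ring.

By (1.9) and the construction of successors, the non-free part of $G^{(e+1)}_d$ is determined by the non-free part of $G^{(e)}_d$. Two exponents in $\Sigma$ have the same non-free part. So the sequence of non-free parts is eventually periodic, and only finitely many indecomposable modules occur in the $G^{(e)}_d$. Let $c$ be the constant of Lemma 1.10 for these modules and $R$, and fix $N>c$.

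The rings $R/\m^N$ are finite. So there are exponents $e_0<e_0+f$ in $\Sigma$ with $G^{(e_0)}\equiv_NG^{(e_0+f)}$. Lemma 1.10 and (1.9) give
\[
G^{(e)}\equiv_{N+e-e_0}G^{(e+f)}\qquad\text{for all }e\ge e_0.\tag{1.12}
\]
In particular, the terms of $G^{(e)}$ are periodic for $e\ge e_0$. This proves the conclusion of (C).

\smallskip
\emph{Part two: the limit.}
By (1.12), the terms of the heads $G^{(e_0+jf)}$ can be identified with those of $G^{(e_0)}$ so that the differentials form Cauchy sequences. Their limits define a head $C$, with $C\equiv_{N+jf}G^{(e_0+jf)}$ for all $j\ge0$.

Starting from $C$, take a successor $f$ times, and call the result $C'$. Lemma 1.10 and (1.9) give $C'\equiv_{N+(j+1)f}G^{(e_0+(j+1)f)}$ for all $j$. Hence $C'\equiv_tC$ for every $t$. The set of termwise isomorphisms from $C'$ to $C$ is compact. Those which commute with the differentials modulo $\m^t$ form a decreasing sequence of nonempty closed subsets. So $C'\cong C$.

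Let $D$ be the restriction of $C_{\ge2}$ to $U$. Cancellations involve only positions at least $2$. So the last assertion of Lemma 1.7 gives
\[
F^fD\cong C'_{\ge2}|_U\cong D
\]
in the derived category. The term of $D$ in position $d$ is $E=G^{(e_0)}_d$.

\smallskip
\emph{Part three: the resolution over $R^+$.}
By Lemma 1.11, $D^+$ is isomorphic to a complex $H$ of free sheaves with zero differential, living in positions $2,\dots,d$. The morphism $D^+_{<d}\to D^+\cong H$ is represented by a chain map. Indeed, the obstructions lie in sums of copies of $H^j(U^+,\cO)$ with $1\le j\le d-2$, and these groups vanish.

The cone of this chain map is a complex of free sheaves in positions $2,\dots,d$. Its only homology is the pull-back $E^+$ of $E$, in position $d$. Thus there is an exact sequence
\[
0\to E^+\to K^0\to\dots\to K^{d-2}\to0\tag{1.13}
\]
on $U^+$ in which \emph{all} of the $K^i$ are free.

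Apply Lemma 1.7 to (1.13) and the pull-back of $G^{(e_0)}$. The cone (1.8) is a complex of free $R^+$-modules of length $d$. It is exact on $U^+$, and its zeroth homology is $R^+/J^{[p^{e_0}]}R^+$. By (1.3), it is acyclic. Transporting it by the inverse of the automorphism $r\mapsto r^{p^{e_0}}$ of $R^+$ gives a resolution of $R^+/JR^+$.
\end{proof}

\noindent{\it Remark 1.14.} The construction of successors shows that, up to free summands, $\syz_d(R/J^{[p]})$ depends only on $\syz_d(R/J)$. Consequently, if two of the modules $\syz_d(R/J^{[p^e]})$ agree up to free summands, then the whole sequence is periodic up to free summands from that point on. This needs no hypothesis on $w(q)$ or on the singular locus. So a coincidence of tails found by computer for two values of $e$ persists forever.

\section*{Section 2. The application to socle degrees, Hilbert--Kunz functions, and tight closure.}

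We begin with the graded setting of \cite{KU}. Corollary 2.1 also applies over $\overline{\mathbb F}_p$, since $R$ and $J$ are then defined over a finite field.

\begin{claim}{Corollary 2.1}
Let $R$ be a positively graded Cohen--Macaulay algebra of dimension $d\ge2$ over a finite field, with an isolated singularity. Let $J$ be a homogeneous $\m$-primary ideal whose extension to the completion satisfies the conditions of Theorem 1.1. Then there are rational numbers $\theta_1,\dots,\theta_t$ such that, for all large $e$,
\[
\soc(R/J^{[p^e]})\cong\bigoplus_{\nu=1}^tV_{\nu,e}(-n_\nu(e))\quad\text{and}\quad
\syz_d(R/J^{[p^e]})\cong\bigoplus_{\nu=1}^tE_{\nu,e}(-n_\nu(e)).
\]
Here the graded vector spaces $V_{\nu,e}$, the graded modules $E_{\nu,e}$, and the numbers $n_\nu(e)-\theta_\nu p^e$ are periodic in $e$. Each free module in the minimal resolution has a decomposition of the same kind.
\end{claim}

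\begin{proof}
Lemmas 1.5 and 1.7, the construction of successors, and (1.9) all hold in the graded category. An indecomposable graded module has an indecomposable completion, which determines it up to shift \cite{AR}. So, by Theorem 1.1, there is a finite list of indecomposable graded modules $E$, including $R$, such that the terms of the $G^{(e)}$ are sums of a bounded number of modules $E(-a)$. Take the list without redundancy, and call $a$ the \emph{level} of the summand $E(-a)$.

Choose $c\ge1$ so that, for each $E$ on the list, the interval $[-c,c]$ contains the degrees of the minimal generators of $E$, the degrees of $\Ext^d(k,E)$, and the levels occurring in $K(E)$. Call a real number $s$ a \emph{gap} of a head if no level lies in $[s-2c,s+2c]$. The summands of level less than $s$ are then generated by the elements of degree less than $s$, so they form a subcomplex. Cutting a head at all of its gaps gives a filtration. Its nonzero quotients are heads, which we call \emph{pieces}. The levels within a piece of $G^{(e)}$ lie in an interval whose length is bounded independently of $e$.

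Every level in the cone (1.8) is within $c$ of $p$ times a level of the original head. So if $s$ is a gap of $G^{(e)}$, then $ps$ is a gap of the cone and of $G^{(e+1)}$. For degree reasons, $\alpha$ respects the resulting filtrations. A homogeneous cancellation involves two summands of the same level, and it does not affect the other quotients of the filtration. Hence $G^{(e+1)}$ has a filtration by gaps whose quotients are successors of the pieces of $G^{(e)}$.

A successor of a nonzero reduced head $G$ is nonzero. This is clear if $G_0$ or $G_1$ is nonzero. Otherwise, a zero successor would make $FG$, and hence $G$, exact on $U$. Then $G$ would be exact by (1.3), which contradicts Nakayama's lemma. So the number of pieces of $G^{(e)}$ does not decrease. It is bounded, and thus it eventually has a constant value $t$. From then on, the $\nu$-th piece $C_{\nu,e+1}$ is a successor of $C_{\nu,e}$.

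If $C_{\nu,e'}\cong C_{\nu,e}(-b)$, then $C_{\nu,e'+1}\cong C_{\nu,e+1}(-pb)$. Indeed, (1.9) lets us use matching decompositions of the top terms, and homotopic chain maps have isomorphic cones. The field is finite, so only finitely many pieces occur, up to shift. Hence there are a period $f$ and rational numbers $\theta_\nu$ with
\[
C_{\nu,e+f}\cong C_{\nu,e}\bigl(-(p^f-1)\theta_\nu p^e\bigr)\qquad\text{for all large }e.
\]
Let $n_\nu(e)$ be the least level in $C_{\nu,e}$. Then $n_\nu(e)-\theta_\nu p^e$ and the complex $C_{\nu,e}(n_\nu(e))$ are periodic. This proves the assertions about $\syz_d$ and about the free modules.

Finally, all of the terms of $G^{(e)}$ have depth $d$, so
\[
\soc(R/J^{[p^e]})\cong\ker\bigl(\Ext^d(k,G^{(e)}_d)\to\Ext^d(k,G^{(e)}_{d-1})\bigr).
\]
Different pieces contribute to these Ext modules in disjoint ranges of degrees. So the kernel is the direct sum of the corresponding kernels for the pieces.
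\end{proof}

Question 0.1 allows only one shift for the whole module. Suppose that $R$ is as in Corollary 2.1 and that $w(q)$ is bounded. Then the set of syzygies is finite in this stricter sense if and only if (c) holds for the completion and the generator degrees of $\syz_d(R/J^{[q]})$ lie in an interval of bounded length.

For the rest of this section, $R$ and $J$ are as in Section 1. The next result applies whenever the set in Question 0.1 is finite, with no condition on $w(q)$.

\begin{claim}{Proposition 2.2}
Suppose that $\syz_d(R/J^{[q]})\cong\syz_d(R/J^{[q']})$ for some $q<q'$. Then there are rational numbers $a_1,\dots,a_d,b$ and a periodic function $\gamma$ such that
\[
\ell(R/J^{[p^e]})=a_dp^{de}+\dots+a_1p^e+be+\gamma(e)\qquad\text{for all large }e.
\]
In particular, the Hilbert--Kunz multiplicity of $J$ is rational.
\end{claim}

\begin{proof}
Let $E$ be the common syzygy. Let $P$ and $P'$ be the parts of the two resolutions in positions less than $d$. On $U$, both are isomorphic to $E[d-1]$.

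Let $I_t$ be the fiber of $R\to\Kos(x_1^t,\dots,x_d^t)$, where $\x$ is a system of parameters. Then $\RG(U,-)=\varinjlim\mathrm{RHom}(I_t,-)$. So, for large $t$, the perfect complex $P''=I_t\otimes P$ has maps to $P$ and $P'$ which are isomorphisms on $U$ and are compatible with the identifications with $E[d-1]$. Their cones $D$ and $D'$ are perfect complexes with homology of finite length.

For $i\ge1$ and $j\ge 0$, the modules $H_i(F^jP)$ and $H_i(F^jP')$ are both identified with $H^{d-1-i}(U,F^jE)$, by (1.2). These identifications are compatible with the maps from $H_i(F^jP'')$. Comparing the two long exact homology sequences gives
\[
\ell(R/J^{[q'p^j]})-\ell(R/J^{[qp^j]})=\chi(F^jD')-\chi(F^jD),
\]
where $\chi$ is the Euler characteristic. By \cite{Se}, the right side is a polynomial in $p^j$ of degree at most $d$, with rational coefficients. Solving this difference equation gives the formula.
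\end{proof}

The following argument is the one Aberbach \cite{A} used for modules of finite phantom projective dimension.

\begin{claim}{Corollary 2.3}
If {\rm(a)} holds, then the tight closure of $J$ is $JR^+\cap R$.
\end{claim}

\begin{proof}
The inclusion $JR^+\cap R\subseteq J^*$ always holds. Let $L$ be the resolution of $R^+/JR^+$ of length $d$ constructed in Section 1. By (1.3), $R^+/JR^+$ embeds in $L_d\otimes H^d_\m(R^+)$, compatibly with Frobenius.

Let $u\in J^*$, and let $\eta$ be a coordinate of the image of $u$. There is a nonzero $c\in R$ with $c\eta^q=0$ for all large $q$. Lift $\eta$ to $H^d_\m(S)$, for a finite extension $S$. By Smith's theorem \cite{Sm}, the kernel of $H^d_\m(S)\to H^d_\m(R^+)$ is the tight closure of zero. This kernel is killed by a test element of $S$, and it contains $c\eta^q$ for all large $q$. So the lift of $\eta$ lies in the tight closure of zero. Hence $\eta=0$ and $u\in JR^+$.
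\end{proof}

The theorem of \cite{KV} uses the precise socle degrees to detect finite projective dimension. For the following rings of dimension three, the number of socle generators already suffices.

\begin{claim}{Corollary 2.4}
Suppose that $R$ is an $F$-rational complete intersection of dimension $d\ge3$ with an isolated singularity. Then the conditions of Theorem 1.1 hold if and only if $J^{[q]}$ has finite projective dimension for all large $q$.
\end{claim}

\begin{proof}
Finite projective dimension for large $q$ implies (a), by \cite{PS}. Conversely, assume (a), and let $D$ and $E$ be as in the proof of Theorem 1.1.

By Grothendieck's purity theorem \cite[Expos\'e X, 3.4]{G}, every finite \'etale cover of $U$ extends to a finite \'etale $R$-algebra. So the cover splits after a finite extension of $k$, and we may make this extension. A class in $H^d_\m(R)$ that is fixed by a power of Frobenius lies in the tight closure of zero, and hence is zero. Thus the proof of Lemma 1.11, and the construction of (1.13), can be carried out on $U$ itself.

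We obtain a complex $0\to E\to K^0\to\dots\to K^{d-2}\to0$, with all $K^i$ free, which is exact on $U$. It is exact by (1.3), so it splits and $E$ is free. Therefore $J^{[p^{e_0}]}$ has finite projective dimension, and so do its Frobenius powers.
\end{proof}

\section*{Section 3. Descent from $R^+$.}

We keep the notation of Section 1 and complete the proof of Theorem 1.1. The difficulty is that $R\to R^+$ need not be pure, so the Koszul homology of $R/J^{[q]}$ need not embed in that of $R^+/J^{[q]}R^+$. We control the loss with the Amitsur complex, which test elements contract.

\begin{claim}{Proposition 3.1}
If $R$ has an isolated singularity and {\rm(c)} holds, then each $\beta_i(q)$ is bounded. In particular, {\rm(b)} holds.
\end{claim}

\begin{proof}
Since $R$ is regular on $U$, there is a system of parameters $\x=x_1,\dots,x_d$ consisting of test elements \cite[Theorem 6.1]{HH2}. Let $S\subseteq R^+$ be a finite extension of $R$, and let $\mathbb E$ be the injective hull of $k$. Every element of the kernel of $\mathbb E\to\mathbb E\otimes S$ lies in the tight closure of zero in some finite length submodule. So $x_t$ kills this kernel. By Matlis duality,
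\[
\text{for each $t$ there is an $R$-linear map $\phi_t\colon S\to R$ with $\phi_t(1)=x_t$.}\tag{3.2}
\]
Put $M_e=R/J^{[p^e]}$. By Lemma 1.4, it suffices to bound the lengths of the modules $H_i(\x;M_e)$.

The ring $R^+$ has only one maximal ideal, so $R^+/JR^+$ has a minimal finite free resolution $L$. Its length is at most $d$. Indeed, $L\otimes R^+/(\x)$ computes $H_i(\x;R^+/JR^+)$, which vanishes for $i>d$. If $L$ were longer, then its last map would be injective modulo $(\x)$. But the entries of that map generate a nilpotent ideal of $R^+/(\x)$, and such an ideal has a nonzero annihilator.

The complex $L$, the isomorphism $H_0(L)\cong R^+/JR^+$, and contracting homotopies for the complexes $L[1/x_t]$ are all defined over some finite extension $S_0$ of $R$. From now on $L$ denotes the complex over $S_0$. The letter $S$ ranges over the finite extensions of $S_0$ in $R^+$. Tensor powers $S^{\otimes j}$ are taken over $R$, and for $j\ge1$ they are $S_0$-algebras through the first factor. Put
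\[
Y_{e,j}(S)=F^eL\otimes_{S_0}S^{\otimes j}.
\]
This complex is exact on $U$, and its zeroth homology is $M_e\otimes S^{\otimes j}$.

A \emph{system} $Z$ consists of $R$-modules $Z_e(S)$ and compatible maps $Z_e(S)\to Z_e(S')$ for $S\subseteq S'$. Call $Z$ \emph{negligible} if for each $S$ there is an $S'\supseteq S$ such that the length of the image of $Z_e(S)\to Z_e(S')$ is bounded independently of $e$. Subsystems and quotients of negligible systems are negligible. So are extensions, as one sees by enlarging $S$ twice. We must show that the systems $H_i(\x;M_e)$, which are constant in $S$, are negligible.

\smallskip
\emph{Step 1. For $j\ge1$ and $c<d$, the system $H^c_\m(S^{\otimes j})$ is negligible.}
Fix $S$. By local duality, the image of the transition map for $S\subseteq S'$ is Matlis dual to the image $I(S')$ of
\[
\Ext^{d-c}(S'^{\otimes j},\omega_R)\to\Ext^{d-c}(S^{\otimes j},\omega_R).
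\]
The modules $I(S')$ are finitely generated, and they decrease as $S'$ grows.

If $\mathfrak p\in U$, then $R^+_{\mathfrak p}$ is flat over the regular ring $R_{\mathfrak p}$ \cite{HH1}, and so are its tensor powers. By Lazard's theorem, $S^{\otimes j}_{\mathfrak p}\to S'^{\otimes j}_{\mathfrak p}$ factors through a free module for large $S'$. Then $I(S')_{\mathfrak p}=0$. The supports of the $I(S')$ are closed sets, so they stabilize. Hence $I(S')$ has finite length for large $S'$.

\smallskip
\emph{Step 2. For $j\ge1$ and all $i$, the system $H_i(\x;M_e\otimes S^{\otimes j})$ is negligible.}
Write $Y=Y_{e,j}(S)$. Since $Y\simeq\RG_\m(Y)$, the module $H_i(Y)$ is filtered by subquotients of the modules $H^c_\m(Y_{i+c})$. If $i\ge1$, then only values $c<d$ contribute. The ranks of the terms of $F^eL$ do not depend on $e$. So Step 1 shows that $H_i(Y)$ is negligible for $i\ge1$. It follows that the homology of $\Kos(\x)\otimes\tau_{\ge1}Y$ is negligible.

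For fixed $S$, the homology of $\Kos(\x)\otimes Y$ has bounded length, because it is filtered by subquotients of a fixed number of copies of the modules $H_b(\x;S^{\otimes j})$. Now use the triangle $\tau_{\ge1}Y\to Y\to M_e\otimes S^{\otimes j}$.

\smallskip
\emph{Step 3. The cohomology of the Amitsur complex is negligible.}
This is the complex
\[
A=A_e(S)\colon\qquad M_e\to M_e\otimes S\to M_e\otimes S^{\otimes2}\to\cdots,
\]
with $A^j=M_e\otimes S^{\otimes j}$. Its differential is the alternating sum of the maps that insert $1$. Applying the map $\phi_t$ of (3.2) to the first factor $S$ gives a homotopy between multiplication by $x_t$ and zero. By induction on the number of parameters, $\Kos(\x)\otimes A$ is a direct sum of shifts of $A$, and the natural inclusion $A\to\Kos(\x)\otimes A$ is split. So the natural map
\[
H^n(A)\to H^n(\Kos(\x)\otimes A)
\]
is injective.

For $n\ge0$, the target is filtered by subquotients of the modules $H_{j-n}(\x;A^j)$ with $n\le j\le n+d$. Those with $j\ge1$ are negligible by Step 2. The only other one is $M_e/(\x)M_e$, whose length is at most $\ell(R/(\x))$. Hence $H^n(A)$ is negligible for $n\ge0$, and it is zero for $n<0$.

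\smallskip
\emph{Step 4. Conclusion.}
For every integer $n$, the module $H^n(\Kos(\x)\otimes A)$ is also filtered by subquotients of the modules $H_b(\x;H^{n+b}(A))$. So it is negligible, by Step 3. The exact sequence $0\to A^{\ge1}\to A\to M_e\to0$ gives an exact sequence
\[
H^{-i}(\Kos(\x)\otimes A)\to H_i(\x;M_e)\to H^{1-i}(\Kos(\x)\otimes A^{\ge1}).
\]
The term on the right is negligible by Step 2. So the term in the middle is negligible, as required.
\end{proof}

\section*{Section 4. Examples, further comments, and questions.}

The examples are graded, and Theorem 1.1 is applied to their completions. The first shows that the conditions of the theorem occur in every dimension for ideals whose Frobenius powers all have infinite projective dimension. It also shows that $F$-rationality cannot be omitted from Corollary 2.4.

\medskip
\noindent{\bf Example 4.1.} Let $p\equiv1\pmod{d+1}$, and put
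\[
R=\mathbb F_p[x_0,\dots,x_d]/(x_0^{d+1}+\dots+x_d^{d+1}),\qquad Q=(x_1,\dots,x_d),\qquad J=Q+(x_0^d).
\]
Let $m=(q-1)/(d+1)$. Expanding $x_0^{dq}=x_0^d(x_0^{d+1})^{dm}$ gives
\[
x_0^{dq}\equiv\pm\frac{(dm)!}{(m!)^d}\,x_0^d(x_1\cdots x_d)^{q-1}\pmod{Q^{[q]}}.
\]
The coefficient is nonzero, because adding $d$ copies of $m$ in base $p$ involves no carries. The monomial on the right generates the socle of $R/Q^{[q]}$. So there is an exact sequence
\[
0\to k(-dq)\to R/Q^{[q]}\to R/J^{[q]}\to0.
\]
Thus the Betti numbers of $R/J^{[q]}$ are bounded, and its projective dimension is infinite, for all $q$. The resolution promised by (c) is a Koszul complex. Indeed, Frobenius multiplies the local cohomology class of $x_0^d/(x_1\cdots x_d)$ by a scalar. So this class vanishes in $R^+$, and $JR^+=QR^+$.

\medskip
Suppose that $R$ is graded Gorenstein with $a$-invariant $a$, and that $R/J$ has finite projective dimension and socle degrees $\sigma_i$. Then the socle degrees of $R/J^{[q]}$ are $q\sigma_i-(q-1)a$. Kustin and Vraciu \cite{KV} proved the converse for complete intersections. It fails for Gorenstein rings in every characteristic, even if the formula is assumed for all $q$.

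\medskip
\noindent{\bf Example 4.2.} Let $R$ be the third Veronese subring of $P=\mathbb F_p[x,y,z]$, with its standard grading. It is a Gorenstein isolated singularity with $a=-1$. Let $J$ be generated by the seven cubic monomials other than $x^2y$, $y^2z$, and $z^2x$.

The monomials outside $JP$ are exactly the divisors of these three. So the monomials outside $J^{[q]}P$ are exactly the divisors of the three monomials $(xyz)^{q-1}v^q$, with $v\in\{x^2y,y^2z,z^2x\}$. These three have degree $6q-3$ in $P$, so they lie in $R$, and they span the socle of $R/J^{[q]}$. Hence the socle degrees are $2q-1$, three times, for every $q$. This is the formula above, with $\sigma_i=1$.

Nevertheless, $R/J$ has infinite projective dimension. Its Hilbert series $1+3t$ is not a polynomial multiple of the Hilbert series $(1+7t+t^2)/(1-t)^3$ of $R$. Theorem 1.1 gives the conclusion that survives: since the socle dimensions are bounded, only finitely many third syzygies occur over the completion.

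\medskip
Some hypothesis on the field is necessary.

\medskip
\noindent{\bf Example 4.3.} Let $R$ be the homogeneous coordinate ring of a smooth plane cubic over the algebraic closure of $\mathbb F_p(t)$. Let $\mathcal L$ be a line bundle of degree zero and infinite order on the cubic. The bundle $(\mathcal L\oplus\mathcal L^{-1})(1)$ is generated by three sections, and the kernel of the resulting surjection is $\cO(-2)$. Dualizing produces an $\m$-primary ideal $J$, generated by three quadrics, whose syzygy bundle is $(\mathcal L\oplus\mathcal L^{-1})(-3)$.

The module $\syz_2(R/J^{[q]})$ is then the sum of two reflexive modules of rank one, with the classes of $\mathcal L^q$ and $\mathcal L^{-q}$. So these syzygies are pairwise non-isomorphic, even after shifting or completing. However, condition (b) holds, as it always does in dimension two by the proof of Lemma 1.4.

\medskip
We close with two questions that the theorem leaves open.

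\begin{claim}{Question 4.4}
Let $d\ge4$. Can $w(q)$ be unbounded when the set of $d$-th syzygies is finite? Can it be unbounded when the socle dimensions are bounded?
\end{claim}

If $R$ has a finite extension domain $S$ which is regular, then every $\m$-primary ideal satisfies (c), because $R^+$ is flat over $S$. So, when $R$ also has an isolated singularity, every such ideal has only finitely many tails.

\begin{claim}{Question 4.5}
Let $R$ be as in Section 1, with an isolated singularity and $d\ge3$. If every $\m$-primary ideal satisfies the conditions of Theorem 1.1, must $R$ have a regular finite extension?
\end{claim}

\end{document}
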